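\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Euler's formula and hyperbolicity]{Euler's formula, strictly systolic angled complexes and hyperbolicity of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blufstein and Minian proved that strictly systolic angled complexes are hyperbolic, and deduced that so is every one-relator group satisfying $C'(1/4)$ and their Condition (T'). We give short and mutually independent proofs of both theorems. The second one is reduced to the fact that a connected trivalent plane graph with $n$ bounded regions has $2n-2$ vertices. Its proof uses no auxiliary complex, angles or curvature, and shows that the area of a trivial word is at most its length.
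\end{abstract}

\maketitle

\section{Introduction}

A strictly systolic angled complex is a simply connected complex whose triangles carry angles with sum less than $\pi$, and in which the cycles of angular length less than $2\pi$ around a vertex can be shortcut. Blufstein and Minian \cite{BM} defined these complexes, building on work of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and of Huang and Osajda \cite{HO}, and proved a linear isoperimetric inequality for them. Their proof improves a diagram step by step, by edge reductions, diamond moves and vertex removals. In Section \ref{complexes} we replace these operations by one estimate on areas. The induction behind it is that of \cite[Lemma 2.5]{BM}, which we run on all closed paths in a link instead of the simple ones. The estimate is then applied to a diagram of least area, as is customary in systolic geometry (see \cite{JS,HO,Blu}).

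The main application in \cite{BM} concerns one-relator groups. Those with torsion are hyperbolic by Newman's theorem \cite{New}, and several torsion-free families were studied by Ivanov and Schupp \cite{IS}. A recent preprint \cite{OAI}, which we do not use, announces that Baumslag--Solitar subgroups are the only obstruction to hyperbolicity. The criterion of \cite[Theorem 3.1]{BM} can be read from the relator $R$: the group is hyperbolic if every piece is shorter than a quarter of $R$, and every three pieces that form a tripod are together shorter than half of $R$. For one relator, this contains the classical criteria $C'(1/6)$ and $C'(1/4)-T(4)$ \cite{Gro,GS}. The original proof constructs a strictly systolic angled complex on which the group acts.

The simplest earlier proof that we know is due to Blufstein, Minian and Sadofschi Costa, and goes through a more general theorem \cite[Theorem 3.3]{BMS}. They impose an inequality $\tau'_<$ on the interior vertices, of every degree, of reduced diagrams, assign angles to the corners, and apply the combinatorial Gauss--Bonnet theorem. Three more ingredients complete their argument: a uniform negative bound for the interior curvature, obtained from a weighted graph associated to the presentation; a bound for the curvature along the boundary; and a bound for the number of faces in terms of the number of vertices.

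The proof in Section \ref{onerel} needs neither the angles nor these three bounds. We make the diagram trivalent by inserting edges of length zero, and we count boundary edges as having length zero too. If there are $n$ faces, there are now exactly $2n-2$ vertices. The hypotheses say that the three edges at \emph{every} vertex are together shorter than half of $R$, and adding over the vertices proves the theorem, with an explicit bound on the area. The idea of adding the lengths of the pieces vertex by vertex comes from \cite{BMS}, and the closest argument there is the count for spherical diagrams in \cite[Theorem 3.2]{BMS}. Edges of length zero are an old device (see \cite{Ols}). Our contribution is to observe that, with them, vertices of high degree and boundary vertices become one and the same trivial case.

\section{Strictly systolic angled complexes}\label{complexes}

We first quote two classical results. They are the only part of this section that is used in Section \ref{onerel}.

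Consider a presentation with cyclically reduced relators, and let $\mathcal R^*$ be the set of cyclic permutations of the relators and of their inverses. We write $l(W)$ for the length of a word $W$. If $W$ is trivial in the presented group, $\area(W)$ is the least $n$ such that $W$ is freely equal to a product of $n$ conjugates of elements of $\mathcal R^*$. Area is subadditive, and it is unchanged by inversion, free reduction and cyclic permutation.

A \textit{diagram} is a finite connected plane graph whose edges are oriented and labelled by generators. Its \textit{faces} are the bounded complementary regions. Walking around a region we read a word, and the word of the unbounded region is the \textit{boundary word}. A diagram is \textit{reduced} if the following holds for each edge that has a face on both sides (possibly the same face): the two words read around these faces, both starting with that edge in the same direction, are different.

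\begin{lem}[van Kampen; {\cite[Sections V.1 and V.2]{LS}}]\label{vk}
\leavevmode
\begin{enumerate}
\item The boundary word of a diagram is freely equal to a product of conjugates of the words of its faces, one for each face.
\item A nonempty cyclically reduced word $W$ which is trivial in the group is the boundary word of a reduced diagram with $\area(W)$ faces, whose words lie in $\mathcal R^*$.
\end{enumerate}
\end{lem}

These notions apply to a closed edge-path $\gamma$ in a simply connected complex $X$: take the edges as generators and the boundaries of the $2$-cells as relators. The labels of a diagram as in (2) then define a combinatorial map to $X$, since edges that are consecutive around a vertex of the diagram have labels that issue from the same vertex of $X$. In particular, upper bounds for this area are also upper bounds for the area of \cite{BM}, where degenerate diagrams are allowed.

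\begin{thm}[Gromov; see {\cite[III.H.2.9]{BH}}]\label{gromov}
Let $X$ be a simply connected combinatorial complex whose $2$-cells have bounded perimeter. If there is a constant $K$ with $\area(\gamma)\leq Kl(\gamma)$ for all closed edge-paths $\gamma$, then the graph $X^{(1)}$ is hyperbolic. In particular, a finite presentation with $\area(W)\leq Kl(W)$ for all trivial words $W$ defines a hyperbolic group.
\end{thm}

We now recall the definitions of \cite{BM}. A \textit{quasi-simplicial complex} $X$ is a locally finite complex of simplices which may have multiple edges, but which has no loops and in which distinct triangles share at most one edge. It is \textit{$3$-flag} if it contains every tetrahedron of which it contains three faces. The link $\lk(v)$ of a vertex is the graph with a vertex for each edge at $v$ and an edge for each corner of a triangle at $v$. It has no loops or multiple edges. A simple cycle in $\lk(v)$ of length at least $4$ is \textit{$2$-full} if no two vertices at distance two along the cycle are adjacent in $\lk(v)$.

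The complex is \textit{angled} if its corners carry nonnegative weights $w$, taking finitely many values, such that $w(\delta)\leq w(\alpha)+w(\beta)$ whenever $\alpha,\beta,\delta$ form a $3$-cycle in a link. The \textit{angular length} $w(\sigma)$ of a path $\sigma$ in a link is the sum of the weights along it.

\begin{definition}
A \textit{strictly systolic angled complex} is a simply connected, $3$-flag, angled quasi-simplicial complex in which $w(\sigma)\geq 2\pi$ for every $2$-full cycle $\sigma$, and the three weights of every triangle add up to less than $\pi$.
\end{definition}

Fix such a complex $X$. Since $w$ takes finitely many values, there is $\varepsilon>0$ such that the weights of every triangle add up to at most $\pi-\varepsilon$. Replacing each corner by the opposite side of its triangle turns a path $\sigma$ in $\lk(v)$ into an edge-path $\bar\sigma$ in $X$. If $\sigma$ is a $3$-cycle, then $\bar\sigma$ bounds a triangle, because $X$ is $3$-flag.

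\begin{lem}\label{fill}
Let $\sigma$ be a closed path in $\lk(v)$, not necessarily simple, of length $k>0$. If $w(\sigma)<2\pi$, then $\area(\bar\sigma)\leq k-2$.
\end{lem}

\begin{proof}
We use induction on $k$. As the link has no loops or multiple edges, $k\geq 2$, and for $k=2$ the path $\bar\sigma$ runs back and forth along an edge and has area $0$. Let $k\geq 3$.

If $\sigma$ is not simple, a cyclic permutation of it is a product of two shorter closed paths, of lengths $k'$ and $k-k'$. Both have angular length less than $2\pi$, so $\area(\bar\sigma)\leq (k'-2)+(k-k'-2)<k-2$.

If $\sigma$ is simple, it has two consecutive edges $\alpha,\beta$ that form a $3$-cycle with an edge $\delta$ of the link. This is obvious if $k=3$, and otherwise it holds because $\sigma$ is not $2$-full. Replacing $\alpha\beta$ by $\delta$ gives a closed path $\sigma'$ of length $k-1$ with $w(\sigma')\leq w(\sigma)$. Since $\bar\alpha,\bar\beta,\bar\delta$ bound a triangle, $\area(\bar\sigma)\leq 1+\area(\bar\sigma')\leq k-2$.
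\end{proof}

\begin{thm}[cf.\ {\cite[Theorem 2.9]{BM}}]\label{linear}
Every closed edge-path $\gamma$ in $X$ satisfies
$$\area(\gamma)\leq \frac{\pi}{\varepsilon}\, l(\gamma).$$
\end{thm}

\begin{proof}
We may assume that $\gamma$ is nonempty and cyclically reduced. Take a diagram for $\gamma$ with $n=\area(\gamma)$ triangles, and pull back the weights to its corners.

The $k$ corners at an interior vertex map to a closed path $\sigma$ in a link of $X$. They lie in $k$ different faces, because $X$ has no loops. Deleting the vertex and its edges merges these faces into one, with word $\bar\sigma$, and Lemma \ref{vk}(1) gives $n\leq (n-k)+\area(\bar\sigma)$. Thus $\area(\bar\sigma)\geq k$, and $w(\sigma)\geq 2\pi$ by Lemma \ref{fill}.

If the diagram has $V$ vertices and $E$ edges, then $V-E+n=1$ and $2E=3n+l(\gamma)$, so $2V=n+l(\gamma)+2$. At most $l(\gamma)$ vertices are on the boundary, so at least $(n-l(\gamma))/2$ are interior. Adding the weights by vertices and by faces, we get
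\[
\pi\,(n-l(\gamma))\leq(\pi-\varepsilon)\,n,
\]
which is the desired inequality.
\end{proof}

The consequences drawn in \cite{BM} follow as they do there. A group is \textit{strictly systolic} if it has a proper, cocompact, simplicial action on a strictly systolic angled complex.

\begin{cor}
The graph $X^{(1)}$ is hyperbolic, and so is $X$ with any piecewise Euclidean metric with finitely many shapes. Strictly systolic groups are hyperbolic, and their finitely presented subgroups are again strictly systolic.
\end{cor}

\begin{proof}
Theorems \ref{gromov} and \ref{linear} show that $X^{(1)}$ is hyperbolic. This graph is quasi-isometric to $X$ with such a metric, and to any group acting properly and cocompactly on it \cite[Chapters I.7 and I.8]{BH}.

By \cite[Theorem 1.1]{HP}, if a class of complexes is closed under covers and full subcomplexes, then the class of groups acting properly and cocompactly on its simply connected members is closed under finitely presented subgroups. Covers do not change links, and the links of a full subcomplex are induced subgraphs of the original ones. Both operations preserve $3$-flagness. Hence they preserve all the defining conditions except simple connectivity, and that theorem applies.
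\end{proof}

\section{Hyperbolicity of one-relator groups}\label{onerel}

Let $P=\langle\mathcal A\mid R\rangle$, where $\mathcal A$ is finite and $R$ is a cyclically reduced word of length $r\geq1$. We allow $R$ to be a proper power. A \textit{piece} is a nonempty common prefix of two different words of $\mathcal R^*$. Condition $C'(1/4)$ asks that all pieces have length less than $r/4$. The second hypothesis of \cite{BM} is the following.

\medskip
\textit{Condition (T'):} Whenever $W_1,W_2,W_3$ are pieces and each of $W_1W_2$, $W_1W_3$, $W_2^{-1}W_3$ is a subword of a word of $\mathcal R^*$, we have $l(W_1)+l(W_2)+l(W_3)<r/2$.
\medskip

The main result is \cite[Theorem 3.1]{BM}, which we prove in a quantitative form.

\begin{thm}\label{main}
Suppose that $P$ satisfies $C'(1/4)$ and Condition (T'), and let $\Gamma$ be the group it presents. Then
$$\area(W)\leq l(W)-r+1$$
for every nonempty cyclically reduced word $W$ that is trivial in $\Gamma$. In particular, $\Gamma$ is hyperbolic.
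\end{thm}

Two standard examples show that the count below has no room to spare.

\begin{example}
The pieces of $aba^{-1}b^{-1}$ have length exactly $r/4$, and there are no triples as in Condition (T'). The relator $abca^{-1}b^{-1}c^{-1}$ satisfies $C'(1/4)$, and its triples have total length exactly $r/2$. The groups are $\mathbb Z^2$ and $\mathbb Z^2*\mathbb Z$, so both inequalities in the hypotheses must be strict.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=(r-1)/2$. Since lengths are integers, the hypotheses say that
\begin{enumerate}
\item[(a)] every piece has length at most $t/2$,
\item[(b)] every triple as in Condition (T') has total length at most $t$.
\end{enumerate}

Let $D$ be a reduced diagram for $W$ with $n=\area(W)$ faces. Call an edge \textit{inner} if it has a face on both sides, and let $I$ be the number of inner edges. There are at most $l(W)$ other edges, and each has a face on at most one side. Adding the perimeters of the faces gives
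\begin{equation}\label{perimeters}
rn\leq 2I+l(W).
\end{equation}
We will show that
\begin{equation}\label{inner}
2I\leq (2n-2)\,t.
\end{equation}
Then $rn\leq (n-1)(r-1)+l(W)$, that is, $n\leq l(W)-r+1$, and $\Gamma$ is hyperbolic by Theorem \ref{gromov}.

Since $R$ and $W$ are cyclically reduced, $D$ has no vertex of degree $1$. If $D$ is a circle, then $n=1$ and $I=0$, so \eqref{inner} holds. Otherwise erase the vertices of degree $2$, so that the edges merge into \textit{arcs}. The edges of an arc are either all inner or all not inner. The label of an inner arc, in either direction, is a piece: it is a prefix of the words of the faces on its two sides, and these words differ because $D$ is reduced. Define the \textit{mass} of an arc to be its length if it is inner, and $0$ if it is not.

Next, as long as there is a vertex of degree $d\geq4$, split it in the plane into two vertices, of degrees $3$ and $d-1$, joined by a new arc of mass $0$ (see Figure \ref{split}). We obtain a connected trivalent plane graph with $n$ bounded regions and total mass $I$. If it has $V$ vertices and $E$ arcs, then $2E=3V$ and $V-E+n=1$, so
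$$V=2n-2.$$

\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
\foreach \a in {18,90,162,234,306} {\draw[thick] (0,0) -- (\a:1);}
\filldraw (0,0) circle (2pt);
\draw[thick,->] (1.7,0) -- (2.8,0);
\draw[thick,dashed] (4.3,0) -- (6.1,0);
\draw[thick] (3.5,0.4) -- (4.3,0) -- (3.8,-0.8);
\draw[thick] (5.2,0) -- (5.2,1);
\draw[thick] (6.9,0.4) -- (6.1,0) -- (6.6,-0.8);
\filldraw (4.3,0) circle (2pt);
\filldraw (5.2,0) circle (2pt);
\filldraw (6.1,0) circle (2pt);
\node[below] at (4.75,0) {$0$};
\node[below] at (5.65,0) {$0$};
\end{tikzpicture}
\caption{Splitting a vertex of degree $5$.}
\label{split}
\end{figure}

At each vertex, add the masses of its three arcs, counting a loop twice. The total over all vertices is $2I$, so \eqref{inner} follows if each of these sums is at most $t$.

If one of the three masses is $0$, the sum is at most $t$ by (a). If none is, the vertex was not produced by a splitting, so it is a vertex of degree $3$ of $D$ with three inner arcs. Let $A_1,A_2,A_3$ be their labels, read away from the vertex. For $i\neq j$, the word $A_i^{-1}A_j$ is read along the face that lies between the two arcs. It is shorter than $R$ by (a), so it is a subword of a word of $\mathcal R^*$. Hence (b) applies to the pieces $A_1^{-1},A_2,A_3$, and the sum is again at most $t$.
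\end{proof}

\begin{remark}
The proof applies unchanged to a finite presentation with several relators, all of length $r$. Moreover, for any $t<r/2$ satisfying (a) and (b), inequalities \eqref{perimeters} and \eqref{inner} give
$$l(W)\geq r+(r-2t)(\area(W)-1).$$
Under $C'(\lambda)$ with $\lambda<1/6$ we can take $t=3\lambda r$, and we recover the classical inequality $l(W)\geq(1-6\lambda)\,r\area(W)$ (see \cite[Section 1.3]{Oll}).
\end{remark}

\end{document}
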